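\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\jump}[1]{\big[#1\big]^+_-}

\begin{document}

\title{D3-branes wrapped on a spindle, for every Sasaki-Einstein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that every Sasaki-Einstein five-manifold, regular or not, can be fibred over infinitely many spindles to give smooth, supersymmetric $AdS_3$ solutions of type IIB supergravity with quantized flux. The solutions exist for an open cone of flavour and baryonic fluxes, and it is flavour flux that removes the apparent obstruction for irregular manifolds. We obtain the central charge in closed form and show that it agrees with $c$-extremization, without assuming toric symmetry. The same existence proof gives $AdS_2$ solutions of $D=11$ supergravity for every Sasaki-Einstein seven-manifold.
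\end{abstract}

\maketitle

\section{Introduction}

Each Sasaki-Einstein five-manifold $X$ defines a $d=4$, $\mathcal{N}=1$ SCFT, which lives on D3-branes at the tip of the cone over $X$. Wrapping the branes on a surface is expected to produce a $d=2$ SCFT \cite{MN}, and a basic test of this expectation is whether a dual $AdS_3$ solution exists.

Ferrero, Gauntlett, P\'erez Ipi\~na, Martelli and Sparks \cite{spindle} showed that the surface can be a spindle, $\Sigma=\mathbb{WCP}^1_{[n_-,n_+]}$. They uplifted a solution of minimal gauged supergravity on a \emph{regular} $X$, recovered the smooth solutions of \cite{GMMW}, and matched the central charge with field theory. They also pointed out an apparent obstruction for irregular $X$, and asked for its origin. Irregular manifolds are common: they include most of the $Y^{p,q}$ \cite{Ypq}.

Later work has gone in two directions. Solutions with further fluxes have been found for special $X$, notably $S^5$ \cite{HHZ,BPS,FGS} and $T^{1,1}$ \cite{APS}, using consistent truncations. For general $X$, Boido, Gauntlett, Martelli and Sparks \cite{blocks} wrote the central charge in terms of gravitational blocks, and matched it with field theory for toric $X$. Their analysis \emph{assumes} that the solution exists. This requires solving a sixth order PDE, the equation of GK geometry \cite{Kim,KimPark,GK}, for which sufficient conditions are a recognized open problem \cite{blocks,review}. Recently Apostolov, Lahdili and Lee \cite{ALL} proved an openness theorem for this PDE, modulo Killing potentials, as the K\"ahler class varies on a fixed orbifold. With Rochon they obtained new solutions by gluing \cite{ALLR}. We know of no existence result for a general $X$ fibred over a spindle.

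Here we prove such a result for every $X$. The obstruction of \cite{spindle} arises because minimal supergravity puts the magnetic flux along the Reeb vector, whereas flux must lie in a lattice. We tilt the flux to a nearby lattice direction and show that the solution survives. For irregular $X$ there is no compact seven-manifold on which to start the perturbation. We therefore work on $X\times S^3$, with a two-dimensional foliation that is allowed to be irrational, and take a quotient only at the end. We then show that, for large $n_\pm$, the only obstruction to a smooth solution is topological. Finally, we extend the match with $c$-extremization \cite{BB} to non-toric $X$ with baryonic flux.

The perturbation scheme follows LeBrun and Simanca \cite{LS}, and the positivity of the linearized operator was found in \cite{ALL}. We rederive that positivity because we need it on a foliation. Irrational symplectic quotients go back to \cite{Prato}, and foliations have been deformed for a related equation in \cite{Barbaro}.

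\section{Fibrations over a spindle}

We treat D3-branes ($m=3$) and M2-branes ($m=4$) together. Consider a compact $(2m+1)$-dimensional space $Y$ with a nowhere zero vector field $\xi$ and a transverse K\"ahler metric $ds^2$. Let $J$ be the K\"ahler form and $\psi$ a transverse $(m,0)$-form of unit norm, with $d\psi=\ii P\wedge\psi$ and $P(\xi)=1$. The Ricci form is $\rho=dP$. Suppose that the scalar curvature $R$ is positive and that
\begin{align}\label{GKeq}
E\equiv \Box R-\tfrac12R^2+R_{ab}R^{ab}=0\,.
\end{align}
Then $\frac14(m-2)^2(P^2+\frac12R\,ds^2)$ is the internal metric of a supersymmetric warped $AdS_3\times Y$ solution of type IIB supergravity if $m=3$, and of an $AdS_2\times Y$ solution of $D=11$ supergravity if $m=4$ \cite{Kim,KimPark,GK}. The Killing spinors are globally defined when $J$ and $\psi$ are. The flux on $Y$ is a constant multiple of \cite{CGMS}
\begin{align}\label{flux}
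\cF=P\wedge\rho\wedge\frac{J^{m-2}}{(m-2)!}+\tfrac12 *dR\,,
\end{align}
where $*$ is the transverse Hodge star.

Let $X$ be any compact Sasaki-Einstein manifold of dimension $2m-1$ whose cone has a parallel holomorphic volume form $\Omega$. This is automatic if $X$ is simply-connected. Let $T_X$ be a maximal torus of Sasakian automorphisms, with Lie algebra $\ft$ and lattice $\Gamma=\{v:\exp 2\pi v=1\}$. Define $\kappa\in\ft^*$ by $\mathcal{L}_v\Omega=\ii\kappa(v)\Omega$. We normalize the Reeb vector $\zeta$ and contact form $\eta$ by $\kappa(\zeta)=\eta(\zeta)=1$. Then $d\eta$ is the K\"ahler form of a transverse metric $g_T$ with $\mathrm{Ric}=g_T$. Put $\mathrm{vol}=\eta\wedge d\eta^{m-1}/(m-1)!$ and $v_0=\int_X\mathrm{vol}$.

We use two standard facts. First, volume minimization \cite{MSY} gives
\begin{align}\label{MSY}
\int_X\eta(v)\,\mathrm{vol}=\kappa(v)\,v_0\,,\qquad v\in\ft\,.
\end{align}
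Second, $b_1(X)=0$, and every harmonic two-form $\beta$ on $X$ is invariant, basic, primitive and of type $(1,1)$ \cite{BG}. We define its Hamiltonians by $\iota_v\beta=-dh_\beta(v)$ and $\int_Xh_\beta(v)\mathrm{vol}=0$. In particular $h_\beta(\zeta)=0$.

Let $e_\pm$ rotate the coordinates $z_\pm$ of $\mathbb{C}^2\supset S^3$, and set $\kappa(e_\pm)=1$. Given coprime integers $n_->n_+>0$ and $p\in\Gamma$, we take
\begin{align}\label{Ydef}
Y=(X\times S^3)/U(1)_\gamma\,,\qquad \gamma=p+n_+e_+-n_-e_-\,,\qquad \kappa(p)=n_--n_+\,.
\end{align}
This fibres $X$ over $\Sigma=S^3/U(1)$, with magnetic flux $p/(n_-n_+)$. The last condition says that $\kappa(\gamma)=0$, and is the anti-twist of \cite{spindle,FGS}.

Choose an invariant one-form $\theta$ on $S^3$ with $\theta(\gamma)=1$. The closed forms $d\theta$ and $\tilde\beta=\beta-d(h_\beta(p)\theta)$ descend to $Y$. By the Gysin sequence their classes identify $H^2(Y,\mathbb{R})$ with $\mathbb{R}\oplus H^2(X,\mathbb{R})$. The baryonic flux $\fb\in H^2(X,\mathbb{R})^*$ is
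\begin{align}\label{bdef}
\fb(\beta)=\int_Y\tilde\beta\wedge\cF\Big/\int_Yd\theta\wedge\cF\,.
\end{align}
We call the real data
\begin{align}\label{universal}
n_->n_+>0\,,\qquad p=(n_--n_+)\zeta\,,\qquad \fb=0\,,
\end{align}
\emph{universal}. These are the fluxes of \cite{spindle}. For irregular $X$ they never have $p\in\Gamma$. Our results are as follows.

\medskip
\noindent\textbf{Theorem.} \emph{For every $X$ as above:}

\emph{(i) In the vector space of real data $(n_-,n_+,p,\fb)$ with $\kappa(p)=n_--n_+$ there is an open cone $\cU$, containing all universal data, with the following property. For each point of $\cU$ with $n_\pm$ coprime integers and $p\in\Gamma$, there is a solution of \eqref{GKeq} on $Y$ with $R>0$ and baryonic flux $\fb$. If $Y$ is a manifold the solution is smooth, and the flux can be quantized for a dense set of these $\fb$.}

\emph{(ii) Fix a compact interval $I\subset(1,\infty)$. For all but finitely many coprime pairs with $n_-/n_+\in I$, if \eqref{Ydef} is a manifold for some $p$, then for a suitable $p$ it is a manifold carrying a smooth, flux-quantized solution. There is an integer $D$, depending only on $X$, such that the hypothesis holds whenever $D$ divides $n_--n_+$.}

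\emph{(iii) For $m=3$ the central charge of these solutions is given by \eqref{cfinal} below, and equals the result of $c$-extremization.}

\section{Local solutions}

We start from the known local solution \cite{GMMW,GKW,GK}, written on $B=[y_-,y_+]\times X$ as
\begin{align}\label{calabi}
ds^2=y\,g_T+\frac{dy^2}{\Theta}+\Theta\,\eta^2\,,\qquad J=d(y\eta)\,,\qquad
\Theta=\frac{4y^m-(my-a)^2}{2m\,y^{m-1}}\,.
\end{align}
For $m=3$ the numerator is the cubic $q(y)$ of \cite{spindle}. One finds
\begin{align}
\rho=d(f\eta)\,,\qquad f=1-\frac{(y^{m-1}\Theta)'}{2y^{m-1}}=\frac{my-a}{2y^{m-1}}\,,\qquad R=\frac{m}{y^{m-1}}>0\,.
\end{align}
Equation \eqref{GKeq} reads $(y^{m-1}\Theta R')'=2(m-1)(y^{m-2}f^2)'$. It holds because $y^{m-1}\Theta R'=2(m-1)(y^{m-2}f^2-1)$.

Given real $n_->n_+>0$, define
\begin{align}\label{xpm}
x_\pm=1-\epsilon\, n_\pm\,,\qquad G(x)=|x|^{2/(m-2)}(m-2x)\,,
\end{align}
with $1/n_-<\epsilon<1/n_+$, so that $x_-<0<x_+<1$. Now $G'(x)$ has the sign of $(1-x)/x$. Hence $G(x_+)-G(x_-)$ has strictly negative $\epsilon$-derivative on this interval. It is positive at the left end and negative at the right end, so it has a unique zero, which is simple. At this zero we set
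\begin{align}\label{seed}
a=G(x_\pm)\,,\qquad y_\pm=|x_\pm|^{2/(m-2)}=\frac{a}{m-2x_\pm}\,,
\end{align}
so that $0<y_-<y_+<1$. The numerator of $\Theta$ is $(2y^{m/2}+my-a)(2y^{m/2}-my+a)$. The first factor increases and vanishes at $y_-$. The second decreases on $(0,1)$ and vanishes at $y_+$. Thus $\Theta>0$ between the two roots, and
\begin{align}\label{bc}
f(y_\pm)=1/x_\pm\,,\qquad \Theta'(y_\pm)=2(1-1/x_\pm)\,.
\end{align}

We next place this metric in a family on a fixed compact manifold, using the K\"ahler cut construction \cite{BGL}. The parameters are
\begin{align}
\pi=(b_\pm,s_\pm,\beta)\,,\qquad\text{close to}\qquad \pi_0=(x_\pm\zeta,\,x_\pm y_\pm,\,0)\,,
\end{align}
where $b_\pm\in\ft$, $s_\pm\in\mathbb{R}$ and $\beta$ is a harmonic two-form. Let $y$ be the squared radius on the cone $C(X)$, divided by $2m$. On $C(X)\times\mathbb{C}^2$ take
\begin{align}
\omega=d(y\eta)+\beta+\omega_{\mathbb{C}^2}\,,\qquad \mu(v)=y\,\eta(v)+h_\beta(v)\,,\qquad \mu(e_\pm)=\tfrac12|z_\pm|^2\,.
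\end{align}
For small $\beta$ the form $\omega$ is K\"ahler wherever $y>y_-/2$, and $\mu$ is a moment map for $T=T_X\times U(1)^2$. Define
\begin{align}\label{Mdef}
\xi_\pm=b_\pm+(1-\kappa(b_\pm))\,e_\pm\,,\qquad M=\{\mu(\xi_\pm)=s_\pm\}\,,
\end{align}
and note that $\kappa(\xi_\pm)=1$. In terms of the function
\begin{align}
y_b=\frac{s-h_\beta(b)}{\eta(b)}
\end{align}
on $X$, the equations for $M$ are $\frac12(1-\kappa(b_\pm))|z_\pm|^2=\eta(b_\pm)(y_{b_\pm}-y)$. Since $\eta(b_-)<0<\eta(b_+)$, they define a bundle of ellipsoids over $X$. Rescaling $z$ to unit length identifies $M$ with $X\times S^3$, equivariantly and smoothly in $\pi$.

The vectors $\xi_\pm$ are everywhere independent on $M$. By K\"ahler reduction, which is a local statement, $J_\pi=\omega|_M$ is a transverse K\"ahler form for the foliation that they span. The orbits need not close. The subset where $z_\pm>0$ meets each leaf in $\{z_+z_-\neq0\}$, up to the action of $T$, and is transverse to it. It is the interior of $B=\{y_{b_-}\le y\le y_{b_+}\}$, and on it $J_\pi=d(y\eta)+\beta$.

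Let $\theta^\pm$ be invariant one-forms on $M$ dual to $\xi_\pm$. For an invariant basic $2m$-form, the integral over $B$ is a fixed multiple of its integral against $\theta^+\wedge\theta^-$ over $M$. Since $d\theta^\pm$ are basic, we may integrate by parts on $B$ without boundary terms.

At $\pi_0$ the reduced metric has the form \eqref{calabi}, with $\Theta$ replaced by $\Theta_0$, where
\begin{align}
\frac1{\Theta_0}=\frac{m}{2y}+\sum_\pm\frac{1}{2(1-1/x_\pm)(y-y_\pm)}\,.
\end{align}
By \eqref{bc}, $1/\Theta_0$ and $1/\Theta$ have the same residues at $y_\pm$. The equation $d\hat y/\Theta(\hat y)=dy/\Theta_0(y)$ therefore defines a diffeomorphism $\hat y(y)$ of the closed interval, and this identifies the two complex structures. With $dd^c=\ii\partial\bar\partial$ we have $d(\hat y\eta)=J_{\pi_0}+dd^c\varphi_0$, where $\varphi_0'=2(\hat y-y)/\Theta_0$ is smooth up to the endpoints. So $J_{\pi_0}+dd^c\varphi_0$ is a smooth transverse K\"ahler form on $M$ that solves \eqref{GKeq}, for every $X$.

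Finally, for any $\pi$ and any invariant metric $J=J_\pi+dd^c\varphi$, let $\psi$ be the restriction to $M$ of $\iota_{\xi_+}\iota_{\xi_-}(\Omega\wedge dz_+\wedge dz_-)$, rescaled to unit norm. It has charge $\kappa$ under $T$. Writing $d\psi=\ii P\wedge\psi$, and comparing the Lie and covariant derivatives of $\psi$, we obtain
\begin{align}\label{Pv}
dP=\rho\,,\qquad P(\xi_\pm)=1\,,\qquad P(v)=\kappa(v)-\tfrac12\Box\mu(v)\,.
\end{align}
Here and below, the moment map of $J$ includes the term $d^c\varphi(v)$.

\section{Deformed solutions}

We solve \eqref{GKeq} in three steps. We first solve it modulo a finite-dimensional space of functions, then compute the remaining obstruction, and then show that the obstruction can be cancelled for prescribed fluxes.

\subsection{The linearized equation}

Work in a unitary frame, with subscripts denoting covariant derivatives. Put $\Delta=\frac12\Box$ and $S=\frac12R$, so that $\frac14E=\Delta S-\frac12S^2+\frac12R_{j\bar k}R_{k\bar j}$. For $\delta J=\ii\partial\bar\partial\varphi$ define
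\begin{align}
\alpha_{\bar k}=\nabla_j\varphi_{\bar j\bar k}=(\Delta\varphi)_{\bar k}+R_{j\bar k}\varphi_{\bar j}\,,\qquad \Xi=\nabla_k\alpha_{\bar k}\,.
\end{align}
Then $\delta R_{j\bar k}=-(\Delta\varphi)_{j\bar k}$ and $\delta S=-\Xi+S_j\varphi_{\bar j}$, and
\begin{align}
\tfrac14\delta E=\Delta\delta S-S\,\delta S-S_{j\bar k}\varphi_{k\bar j}-R_{j\bar k}(\Delta\varphi)_{k\bar j}-R_{j\bar k}R_{k\bar l}\varphi_{l\bar j}\,.
\end{align}
The Ricci and Bianchi identities give
\begin{align}
\Delta(S_j\varphi_{\bar j})&=(\Delta S)_j\varphi_{\bar j}+S_{j\bar k}\varphi_{k\bar j}+S_{jk}\varphi_{\bar j\bar k}+S_j\alpha_{\bar j}\,,\nonumber\\
\nabla_j\nabla_k(S\varphi_{\bar j\bar k})&=S\,\Xi+2S_j\alpha_{\bar j}+S_{jk}\varphi_{\bar j\bar k}\,,\\
\nabla_j\nabla_k\nabla_{\bar j}\alpha_{\bar k}&=\Delta\Xi+S_j\alpha_{\bar j}+R_{j\bar k}(\Delta\varphi)_{k\bar j}+R_{j\bar k}R_{k\bar l}\varphi_{l\bar j}+\tfrac12(R_{k\bar l}R_{l\bar k})_j\varphi_{\bar j}\,.\nonumber
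\end{align}
Combining these,
\begin{align}
\delta E=4\nabla_j\nabla_k\big(S\varphi_{\bar j\bar k}-\nabla_{\bar j}\alpha_{\bar k}\big)+E_j\varphi_{\bar j}\,.
\end{align}
At a solution the last term vanishes. The operator $\varphi\mapsto\delta E$ is then symmetric on real invariant functions, and, as in \cite{ALL},
\begin{align}\label{positive}
\int_B\varphi\,\delta E\,\frac{J^m}{m!}=4\int_B\big(S\,|\varphi_{\bar j\bar k}|^2+|\alpha_{\bar k}|^2\big)\frac{J^m}{m!}\,.
\end{align}
Since $S>0$, its kernel consists of the invariant $\varphi$ with $\varphi_{\bar j\bar k}=0$.

For the metric \eqref{calabi} this kernel is spanned by $1$ and the $\mu(v)$ with $v\in\ft$. To see this, note that the Hamiltonian vector field of such a $\varphi$ is holomorphic and Killing on the interior of $B$. Since $\varphi$ is $\zeta$-invariant, this field preserves $y$, and hence also $\eta=2d^cy/\Theta$. It commutes with $\zeta$, and hence also with $\Theta\partial_y$. It is therefore the lift of an infinitesimal Sasakian automorphism of $X$. It commutes with the maximal torus $T_X$, and so lies in $\ft$.

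On invariant functions, $\Box$ is the Laplacian of the Riemannian metric $ds^2+(\theta^+)^2+(\theta^-)^2$ on $M$. The linearized operator differs from $-\frac12(\Box-1)^3$ by terms of lower order. It is thus Fredholm of index zero between the H\"older spaces $C^{6,1/2}$ and $C^{0,1/2}$ of invariant functions. By symmetry, its image is the orthogonal complement of its kernel.

Now consider the map
\begin{align}
(\pi;\varphi,v,c_0)\ \longmapsto\ E\big(J_\pi+dd^c(\varphi_0+\varphi)\big)-\mu(v)-c_0\,,
\end{align}
with $\varphi\in C^{6,1/2}$ invariant and orthogonal to that kernel, $v\in\ft$ and $c_0\in\mathbb{R}$. The map is smooth and vanishes at $(\pi_0;0,0,0)$, where its derivative in $(\varphi,v,c_0)$ is an isomorphism. By the implicit function theorem, for every $\pi$ near $\pi_0$ there is a metric with
\begin{align}\label{extremal}
E=\mu(v)+c_0\,,\qquad R>0\,.
\end{align}
It is smooth. Indeed, on a local transversal one gains two derivatives at a time by applying Schauder estimates to the second order equations for $R$, for the volume form, and for $\varphi$.

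\subsection{The obstruction}

By \eqref{extremal}, $E$ vanishes if it is orthogonal to $1$ and to all the $\mu(v)$. These integrals can be computed without knowing the metric. They are versions of the constraint and extremal equations of \cite{CGMS,blocks}, but we need them as \emph{sufficient} conditions, and for irrational foliations. Define
\begin{align}
V(t)=\int_B\frac{(J+t\rho)^m}{m!}\,,\qquad U_v(t)=\int_B\Big(\mu(v)-\frac t2\Box\mu(v)\Big)\frac{(J+t\rho)^m}{m!}\,.
\end{align}
Using $\rho\wedge\frac{J^{m-1}}{(m-1)!}=\frac R2\frac{J^m}{m!}$ and $2\rho^2\wedge\frac{J^{m-2}}{(m-2)!}=(\frac12R^2-R_{ab}R^{ab})\frac{J^m}{m!}$, we have
\begin{align}\label{futaki}
\int_BE\,\frac{J^m}{m!}=-2\ddot V(0)\,,\qquad \int_B\mu(v)\,E\,\frac{J^m}{m!}=-2\ddot U_v(0)\,.
\end{align}

Consider pairs made of a closed invariant two-form on $M$ and a moment map for $T$ that vanishes on $\xi_\pm$. Integrating by parts shows that the volume and first moments of such a pair do not change on adding $(d\tau,\tau(\cdot))$, where $\tau$ is an invariant one-form with $\tau(\xi_\pm)=0$. Let $\sigma$ be the constant covector that vanishes on $\ft$ and has $\sigma(\xi_\pm)=s_\pm$. By \eqref{Pv}, $V$ and $U_v$ are the volume and first moments of
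\begin{align}
\big(J+t\rho\,,\ \mu-\sigma+t(P(\cdot)-\kappa)\big)\,.
\end{align}
A second pair is given by the reduced form at levels $s_\pm+t$, with moment map $\mu-\sigma-t\kappa$. On $X\times S^3$ both pairs equal $(\beta,h_\beta-\sigma-t\kappa)$ up to a term $(d\tau,\tau(\cdot))$. Their difference is therefore such a term, and it has $\tau(\xi_\pm)=0$ because both moment maps vanish on $\xi_\pm$. So we may compute with the second pair.

Let $W$ and $W_v$ be the integrals of $\omega^m/m!$ and $\mu(v)\omega^m/m!$ over the region $0<y<y_b$ of $C(X)$. They are functions of $(b,s,\beta)$. Write $\jump{F}=F(b_+,s_+,\beta)-F(b_-,s_-,\beta)$. Then
\begin{align}
V(t)=\jump{W(s+t)}\,,\qquad U_v(t)=\jump{W_v(s+t)}-t\,\kappa(v)V(t)\,.
\end{align}
Let $\partial_v$ be the derivative in $b$ along $v$. From $\partial_vy_b=-\mu(v)\,\partial_sy_b$ we get $\partial_sW_v=-\partial_vW$. Moreover
\begin{align}\label{master}
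\partial_sW=\cV(b,s,\beta)\equiv\int_X\eta_b\wedge\frac{J_b^{m-1}}{(m-1)!}\,,\qquad \eta_b=\frac{\eta}{\eta(b)}\,,\qquad J_b=\beta+d(y_b\eta)\,,
\end{align}
which is the master volume of \cite{GMS}. Thus
\begin{align}\label{Vdot}
\dot V(0)=\jump{\cV}\,,\qquad \ddot V(0)=\jump{\partial_s\cV}\,,\qquad \ddot U_v(0)=-\jump{\partial_v\cV+2\kappa(v)\cV}\,.
\end{align}
We conclude that, for $\pi$ near $\pi_0$, the metric \eqref{extremal} solves \eqref{GKeq} if and only if
\begin{align}\label{conditions}
\partial_s\cV\big|_+=\partial_s\cV\big|_-\equiv\cN\,,\qquad \jump{\partial_b\cV+2\kappa\,\cV}=0\,.
\end{align}

\subsection{Prescribing the fluxes}

Take real data $(n_-,n_+,p,\fb)$ close to a universal point. Write $p=(n_--n_+)\zeta+p_\perp$, with $\kappa(p_\perp)=0$, and set
\begin{align}\label{bpm}
b_\pm=(1-\epsilon n_\pm)\zeta+w_\pm\,,\qquad \kappa(w_\pm)=0\,,\qquad w_+=w_-+\epsilon\,p_\perp\,.
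\end{align}
This ensures that $\xi_+-\xi_-=\epsilon\gamma$. We fix the overall scale by $\cN=(m-1)v_0$, and impose \eqref{conditions} together with
\begin{align}\label{baryon}
\jump{\partial_\beta\cV}=\epsilon\,\cN\,\fb\,.
\end{align}
The unknowns are $(s_\pm,\epsilon,w_-,\beta)$, and there are as many equations as unknowns.

Expand \eqref{master} for $b=x\zeta+w$, with $\kappa(w)=0$, and put $y=s/x$. The functions $\eta(w)$ and $h_\beta(w)$ have zero mean, the former by \eqref{MSY}, and $\beta$ is primitive. Hence, up to terms of third order in $(w,\beta)$,
\begin{align}\label{expand}
\cV=\frac{y^{m-1}}{x}\,v_0+\frac{m(m+1)}{2}\frac{y^{m-1}}{x^3}\|w\|^2-\frac{y^{m-3}}{2x}\|\beta\|^2+\dots\,.
\end{align}
Here $\|w\|^2=\int_X\eta(w)^2\mathrm{vol}$, and $\|\beta\|^2$ is the $L^2$ norm squared with respect to $g_T$ and $\mathrm{vol}$. Both are positive definite.

At a universal point the equations are solved by $\pi_0$. Since \eqref{expand} has no linear or mixed terms in $(w,\beta)$, the Jacobian there is block diagonal, with three blocks.

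The first block involves $(s_\pm,\epsilon)$. The equations $\partial_s\cV=\cN$ give $y_\pm^{m-2}=x_\pm^2$, and determine $s_\pm$ because $\partial_s^2\cV\neq0$. With these values $\partial_x\cV+2\cV=-v_0G(x)$. The remaining equation is thus $G(x_+)=G(x_-)$, whose root in $\epsilon$ we have shown to be simple.

The flavour and baryonic blocks are the inner products in \eqref{expand}, multiplied respectively by
\begin{align}
m(m+1)\left(\frac{y_+^{m-1}}{x_+^3}-\frac{y_-^{m-1}}{x_-^3}\right)\qquad\text{and}\qquad -\left(\frac{y_+^{m-3}}{x_+}-\frac{y_-^{m-3}}{x_-}\right)\,.
\end{align}
Neither vanishes, since $x_-<0<x_+$. This is where the anti-twist helps: the contributions of the two poles add, whatever $X$ is.

The Jacobian is therefore invertible. For all data near a universal point we obtain a $\pi$ near $\pi_0$ that solves \eqref{conditions} and \eqref{baryon}, and hence a solution of \eqref{GKeq} on $M$. Rescaling the data, and $\epsilon$ inversely, leaves $\pi$ unchanged. We let $\cU$ be the cone over the union of these neighbourhoods.

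\section{Smoothness and flux quantization}

Now let $n_\pm$ be coprime integers and $p\in\Gamma$. Then $\gamma=(\xi_+-\xi_-)/\epsilon$ generates a circle. Since $\kappa(\gamma)=P(\gamma)=0$, the forms $J$, $\psi$ and $P$ all descend to $Y=M/U(1)_\gamma$. The two vectors $\xi_\pm$ descend to a single nowhere zero vector $\xi$, with $P(\xi)=1$. This is a supersymmetric solution on $Y$, and it is smooth when the circle acts freely.

To find its fluxes, evaluate the two-forms $\theta\wedge P$ and $d\arg z_+\wedge d\arg z_-$ on $(\xi_+,\xi_-)$. The results are $\epsilon$ and $\epsilon^2n_-n_+$. Together with \eqref{Vdot} this gives
\begin{align}\label{action}
\int_YP\wedge\rho\wedge\frac{J^{m-1}}{(m-1)!}=\frac{2\pi}{\epsilon\,n_-n_+}\jump{\cV}\,,
\end{align}
for all nearby $s_\pm$ and $\beta$. Next, $J$ differs from $\beta$ by $d\lambda$, for an invariant one-form $\lambda$ on $M$ with $\lambda(\gamma)=(s_+-s_-)/\epsilon-h_\beta(p)$. On $Y$ it is therefore cohomologous to $\tilde\beta+\epsilon^{-1}(s_+-s_-)d\theta$. The term $*dR$ in \eqref{flux} has vanishing wedge product with any basic two-form. Differentiating \eqref{action} with respect to $s_+$ and $\beta$ thus gives
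\begin{align}
\int_Yd\theta\wedge\cF=\frac{2\pi\cN}{n_-n_+}\,,\qquad \int_Y\tilde\beta'\wedge\cF=\frac{2\pi}{\epsilon\,n_-n_+}\jump{\partial_{\beta'}\cV}\,.
\end{align}
Since $d\theta$ has period $2\pi/(n_-n_+)$ on $\Sigma$, the flux of $\cF$ through a generic fibre $X$ is $\cN$. By \eqref{baryon}, the baryonic flux \eqref{bdef} is $\fb$.

By Poincar\'e duality, $(\cN,\cN\fb)$ are linear coordinates on $H^{2m-1}(Y,\mathbb{R})$. As $\fb$ varies in an open set, the class of $\cF$ sweeps out an open set of rays, among which the rational rays are dense. On a rational ray all fluxes are integers for a suitable overall length scale, which may be taken arbitrarily large. This proves (i).

We turn to (ii). The torus $T_X$ has finitely many isotropy groups $H_1,\dots,H_k$ on $X$. They are proper subgroups, as $\zeta$ has no zeros. The circle acts freely precisely when
\begin{align}\label{free}
\exp(2\pi p/\ell)\notin H_j\quad\text{for all $j$ and all primes $\ell$ dividing $n_-n_+$}\,.
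\end{align}
Suppose that one $p$ satisfies this. Identify $\{p\in\Gamma:\kappa(p)=n_--n_+\}$ with $\mathbb{Z}^r$, using a fixed basis of $\Gamma\cap\ker\kappa$. If $r=0$ then $p$ is already universal, so assume $r\ge1$.

Each pair $(\ell,j)$ excludes an affine subspace of $(\mathbb{Z}/\ell)^r$, which is proper because one $p$ survives. The fraction of residues modulo $\ell$ that survive is thus at least $\max(1-k/\ell,\ell^{-r})\geq\delta\equiv(2k)^{-r}$. If $n_-n_+$ has $\varpi$ distinct prime factors, the density of solutions of \eqref{free} is at least $\delta^\varpi$, by the Chinese remainder theorem.

Inclusion-exclusion writes the indicator function of these solutions as a signed sum over at most $2^{k\varpi}$ cosets of sublattices. In a cube of side $l\geq1$, each coset has its expected number of points up to an error $O(l^{r-1})$. This error is uniform in the sublattice, as one sees by choosing a triangular basis. The cube therefore contains at least
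\begin{align}
\delta^\varpi\,l^r-O\big(2^{k\varpi}l^{r-1}\big)
\end{align}
solutions. The divisor bound gives $(2^k/\delta)^\varpi=n_-^{o(1)}$, so this is positive for $l=\sqrt{n_-}$ and large $n_-$. Hence \eqref{free} has a solution with $p_\perp=O(\sqrt{n_-})$. After division by $n_-$, the data $(n_-,n_+,p,0)$ then approach a compact set of universal points. They lie in $\cU$ with finitely many exceptions, and (i) applies.

It remains to produce $D$. Choose non-zero characters $\chi_j$ that are trivial on $H_j$, so that \eqref{free} holds if $\ell\nmid\chi_j(p)$. Outside a finite set of primes, each $\chi_j$ is, modulo $\ell$, either non-zero on $\Gamma\cap\ker\kappa$ or a non-zero multiple of $\kappa$. Let $D$ be divisible by these finitely many primes, by all primes up to $k$, and by a generator of $\kappa(\Gamma)$. Suppose that $D$ divides $n_--n_+$. Then $\kappa(p)=n_--n_+$ has lattice solutions, and a prime $\ell$ dividing $n_-n_+$ divides neither $n_--n_+$ nor $D$. Each $j$ therefore excludes a fraction at most $1/\ell<1/k$ of the residues, and some $p$ survives. This proves (ii).

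\section{$d=4$ SCFTs on $\Sigma$}

We now set $m=3$. In the conventions of \cite{CGMS}, $F_5|_Y=\frac14L^4\cF$, and the number of D3-branes and the central charge are
\begin{align}
N=\frac{L^4\,\cN}{4(2\pi\ell_s)^4g_s}\,,\qquad c=\frac{3L^8}{(2\pi)^6g_s^2\ell_s^8}\int_Y\tfrac14P\wedge\rho\wedge J^2\,.
\end{align}
From \eqref{action} we recover the block formula of \cite{blocks},
\begin{align}\label{cgrav}
c=\frac{4\,\Upsilon}{\epsilon\,n_-n_+\,\cN^2}\jump{\cV}\,,\qquad \Upsilon\equiv6(2\pi)^3N^2\,.
\end{align}

The large $N$ 't~Hooft anomalies of the $d=4$ theory were computed holographically, for any $X$, by Benvenuti, Pando Zayas and Tachikawa \cite{BPT}. They checked the result against the quiver theories for toric $X$ and for del Pezzo surfaces. Fix an invariant five-form $\nu$ with $\int_X\nu=1$. An Abelian symmetry is a pair $\phi=(b,\Lambda)$, where $b\in\ft$ and $\Lambda$ is an invariant three-form, modulo exact forms, with $d\Lambda=\iota_b\nu$. The anomaly is
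\begin{align}\label{cubic}
\cC(\phi)\equiv\mathrm{tr}\,\phi^3=c_{IJK}\phi^I\phi^J\phi^K=3(2\pi)^3N^2\int_X\Lambda\wedge\iota_b\Lambda\,.
\end{align}
As linear coordinates on the space of symmetries we use $(b,u)$, where
\begin{align}\label{udef}
u(\beta)=\int_X\big(\beta\wedge\Lambda-h_\beta(b)\,\nu\big)\,.
\end{align}
Both \eqref{cubic} and \eqref{udef} are invariant under the change of representative $(\nu,\Lambda)\to(\nu+d\tau_4,\Lambda-\iota_b\tau_4)$, with $\tau_4$ an invariant four-form. We set $\kappa(\phi)=\kappa(b)$, so that R-symmetries have $\kappa=2$.

In these coordinates the magnetic flux through $\Sigma$ is $\fp/(n_-n_+)$, where $\fp=(p,\fb)$. Indeed, the Kaluza-Klein ansatz for a flux $(p,\Lambda)$ is the $\gamma$-horizontal part of $\nu+d\theta\wedge\Lambda$, and inserting this in \eqref{bdef} returns \eqref{udef}.

Integrating the anomaly polynomial over $\Sigma$ gives the trial central charge \cite{spindle,HHZ,blocks,MZ}
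\begin{align}\label{ctrial}
c_{\rm trial}=\frac{\cC(R_+)-\cC(R_-)}{\varepsilon}\,,\qquad R_+-R_-=\frac{\varepsilon\,\fp}{n_-n_+}\,,\qquad \kappa(R_\pm)=2-\frac{\varepsilon}{n_\mp}\,,
\end{align}
where $\varepsilon$ measures the mixing with the rotation of $\Sigma$. Put $R_\pm=2\phi_\pm=2\phi\pm\epsilon\fp$ and $\varepsilon=2\epsilon n_-n_+$, and define $K_{IJ}=c_{IJK}\fp^K$. Then $c_{\rm trial}=4Z/(n_-n_+)$, where
\begin{align}\label{Z}
Z=\frac{\cC(\phi_+)-\cC(\phi_-)}{\epsilon}=3K(\phi,\phi)+\frac{\epsilon^2}{4}\cC(\fp)\,,\qquad \kappa(\phi)+\frac\epsilon2(n_-+n_+)=1\,.
\end{align}

We now show that the gravity solution extremizes $Z$. For toric $X$ this is known \cite{blocks}, following \cite{GMS,HZ}. For general $X$, the key observation is that each block defines a symmetry in the sense of \eqref{cubic}. Given $(b,s,\beta)$, put $\cN=\partial_s\cV=\int_X\eta_b\wedge d\eta_b\wedge J_b$ and take
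\begin{align}
\nu=\frac{\eta_b\wedge d\eta_b\wedge J_b}{\cN}\,,\qquad \Lambda=\frac{\eta_b\wedge J_b}{\cN}\,.
\end{align}
Since $\iota_bJ_b=\iota_bd\eta_b=0$, we have $d\Lambda=\iota_b\nu$. Substituting in \eqref{udef} and \eqref{cubic} gives
\begin{align}\label{legendre}
\cN u=\partial_\beta\cV\,,\qquad \cN^2\,\cC(b,u)=\Upsilon\,\cV\,.
\end{align}
At fixed $b$, $\cV$ is a quadratic form in $(s,\beta)$, which by \eqref{expand} is non-degenerate near $\pi_0$. So \eqref{legendre} says that $\cN^2\cC/\Upsilon$ is its Legendre transform, and therefore
\begin{align}\label{gradient}
\cN^2\partial_b\cC=-\Upsilon\,\partial_b\cV\,,\qquad \cN\,\partial_u\cC=\Upsilon\,\beta\,.
\end{align}

Let $\phi_\pm$ be the symmetries defined by the two blocks of a solution. Equations \eqref{bpm} and \eqref{baryon} say that $\kappa(\phi_\pm)=1-\epsilon n_\pm$ and $\phi_+-\phi_-=\epsilon\fp$. These are the constraints in \eqref{ctrial}. Equation \eqref{cgrav} says that $c=4Z/(n_-n_+)$. Finally, $\cN$ and $\beta$ are the same at both poles, so \eqref{conditions} and \eqref{gradient} give $\jump{d\cC}=2\jump{\cC}\kappa$. Thus
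\begin{align}\label{stationary}
\partial_\phi Z=2Z\kappa\,,\qquad \partial_\epsilon Z=Z(n_-+n_+)\,,
\end{align}
where the second equation follows from the first because $Z$ is homogeneous of degree two. These are precisely the conditions for $Z$ to be stationary subject to the constraint in \eqref{Z}.

The Legendre transform of \eqref{expand} is
\begin{align}
\frac{\cC}{\Upsilon}=\frac{x^3}{4v_0}-\frac{3x\|w\|^2}{2v_0^2}-\frac x2\|u\|^2+\dots\,.
\end{align}
Hence $K$ is invertible and $\cC(\fp)>0$ at universal points, and after shrinking $\cU$ this holds throughout. Equations \eqref{stationary} then give $\phi=\frac13ZK^{-1}\kappa$ and $\epsilon=2Z(n_-+n_+)/\cC(\fp)$. Substituting in the constraint, we find that both gravity and field theory give
\begin{align}\label{cfinal}
c=\frac{12\,\mathrm{tr}\,\fp^3}{n_-n_+\big[\,3(n_-+n_+)^2+K^{-1}(\kappa,\kappa)\,\mathrm{tr}\,\fp^3\,\big]}\,.
\end{align}
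This proves (iii).

Two known results provide checks. For universal data, $\mathrm{tr}\,\fp^3=\frac49(n_--n_+)^3a_{4d}$ and $K^{-1}(\kappa,\kappa)\,\mathrm{tr}\,\fp^3=(n_--n_+)^2$. For $X=S^5$ with general fluxes, $\mathrm{tr}\,\fp^3=3N^2p_1p_2p_3$ and $\kappa(\fp)=p_1+p_2+p_3$. In these two cases \eqref{cfinal} becomes
\begin{align}\label{checks}
c=\frac{4(n_--n_+)^3\,a_{4d}}{3n_-n_+(n_-^2+n_-n_++n_+^2)}\,,\qquad
c=\frac{6N^2p_1p_2p_3}{n_-n_+(n_-^2+n_+^2-p_1^2-p_2^2-p_3^2)}\,,
\end{align}
in agreement with \cite{spindle} and with \cite{HHZ,BPS,FGS}, respectively.

\section{Discussion}

An irregular Sasaki-Einstein manifold is no obstacle to wrapping D3-branes or M2-branes on a spindle. What fails is the truncation to minimal gauged supergravity, because no lattice vector is parallel to the Reeb vector. The failure is mild. For the solutions in (ii), the flavour and baryonic fluxes can be made arbitrarily small compared with the R-symmetry flux as $n_\pm$ grow. The ratio of the central charge to the first expression in \eqref{checks} then tends to one.

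Several questions remain. Firstly, our proof is perturbative and gives no explicit bound on $\cU$, so it does not settle the case of any particular small spindle. It would be interesting to know how far the solutions extend. Positivity of $R$ cannot be lost along a smoothly convergent family. Indeed, \eqref{GKeq} gives $\Box R\le\frac12R^2$, so a non-negative $R$ that vanishes somewhere vanishes identically. The missing ingredients are a priori estimates, and control of the Jacobian away from the universal locus. Secondly, we have only treated the anti-twist, and the twist class would need a different starting solution. Thirdly, \eqref{cfinal} holds at leading order in $N$, and we have not constructed a flow from $AdS_5$ to these solutions.

\end{document}
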